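\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{hyperref,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\frakX}{\mathfrak{X}}
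\newcommand{\frakZ}{\mathfrak{Z}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Nbar}{\overline{\mathfrak{N}}}
\newcommand{\ubar}{\overline{u}}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\muhor}{\mu_{\min}^{\nabla}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Lower bounds for jumping loci of Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an overconvergent $F$-isocrystal of rank $r$, with unipotent local monodromy, on a curve of Euler characteristic $-\chi \leq 0$ in characteristic $p>2$. We prove that the step of rank $s$ of its generic slope filtration is overconvergent unless the corresponding vertex of the Newton polygon is lost at $(p-1)/(R-1) - R\chi/2$ or more geometric points, where $R = \binom{r}{s}$. This answers a question of Kedlaya on lower bounds for jumping loci. The main step extends Igusa's theorem on the simple zeros of the Hasse invariant to all such isocrystals, with no assumption of ordinarity, liftability, or geometric origin. Using crystalline companions, we obtain bounds for $\ell$-adic local systems in any dimension. For example, a smooth proper family with infinite monodromy has a Newton polygon jumping divisor of degree at least linear in $p$, with constants depending only on one Betti number and on the degree data of the base.
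\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Overview}

By the theory of companions \cite{lafforgue, abe, kedlaya2}, an algebraic $\ell$-adic local system on a smooth variety over a finite field of characteristic $p$ has the same Frobenius polynomials as some overconvergent $F$-isocrystal. It therefore stratifies the variety by Newton polygons. The complement of the open stratum is the \emph{jumping locus}. In \cite[Remark~5.4.7]{kedlaya2}, Kedlaya asks for lower bounds on the degree of this locus, if only to show that it is nonempty. He notes that this calls for a generalization of Igusa's theorem that the supersingular polynomial has simple roots. We prove such a generalization in every rank, and deduce lower bounds which grow linearly with $p$. Throughout, $p$ is odd.

Let $\Xbar$ be a smooth projective geometrically connected curve of genus $g$ over a perfect field $k$ of characteristic $p$. Let $X$ be the complement of a reduced divisor $Z$ of degree $m$, let $\eta$ be its generic point, and put
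\[
\chi := \max\{0,\, 2g-2+m\}.
\]
Let $\calE$ be an overconvergent $F^f$-isocrystal of rank $r$ on $X$, for some $f \geq 1$. We assume that $\calE$ is \emph{docile}, that is, has unipotent local monodromy along $Z$; see \S\ref{subsec:isocrystals} for conventions. View the Newton polygon at a point $x$ as a convex function $\NP_x$ on $[0,r]$. Suppose that $\NP_\eta$ has a vertex at $s$, with $0<s<r$. This vertex is lost on the finite set
\[
J_s := \{x \in X\colon \NP_x(s) > \NP_\eta(s)\},
\]
which we regard as a reduced divisor. Away from $J_s$, the $s$ smallest slopes are carried by a convergent subobject $\calE_s$ of $\calE$ \cite{katz-slope}. We say that $\calE$ \emph{breaks at $s$} if $\calE_s$ extends to an overconvergent subobject of $\calE$ on $X$. In that case $J_s$ is empty. An irreducible $\calE$ never breaks.

\begin{theorem} \label{T:lower bound}
Put $R := \binom{r}{s}$. Either $\calE$ breaks at $s$, or
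\[
\deg J_s \geq \frac{p-1}{R-1} - \frac{R\chi}{2}.
\]
\end{theorem}

Thus when $p$ is large compared to $r$ and $\chi$, a docile object with constant Newton polygon has an \emph{overconvergent} slope filtration. The bound does not depend on $f$ or on the coefficient field. In rank $2$ it is sharp up to an additive constant (Example~\ref{E:modular}), and it fails if no condition is put on the local monodromy (Examples~\ref{E:hypergeometric} and~\ref{E:Kloosterman}).

Theorem~\ref{T:lower bound} follows from the next result, which provides partial Hasse invariants for $\calE$ and controls their multiplicities.

\begin{theorem} \label{T:Igusa}
With the same notation, there exist line bundles $\omega_i$ and effective divisors $D_i = \sum_x e_{i,x}\, x$ on $\Xbar$, indexed by $i \in \ZZ/f\ZZ$, with the following properties.
\begin{enumerate}
\item[(a)]
For each $i$, we have $\calO(D_i) \cong \omega_i^{\otimes p} \otimes \omega_{i+1}^{-1}$.
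\item[(b)]
A point of $X$ lies in $J_s$ if and only if it lies in the support of some $D_i$.
\item[(c)]
If all of the $D_i$ are zero, then $\calE$ breaks at $s$.
\item[(d)]
For each $i$, we have
\[
\sum_{x \in X} \max\{e_{i,x} - (R-1),\, 0\} \deg(x) + \sum_{x \in Z} e_{i,x} \deg(x) \leq \frac{p}{p-1} \binom{R}{2} \chi.
\]
\end{enumerate}
\end{theorem}

\subsection{Applications}

Now let $k$ be finite, and let $X$ be the complement of a strict normal crossings divisor $Z$ in a smooth projective geometrically connected variety $\Xbar$ of dimension $d$. Fix a very ample divisor $H$ on $\Xbar$ and put
\[
\chi := \max\{0,\, (K_{\Xbar} + Z + (d-1)H) \cdot H^{d-1}\}.
\]
Let $\calE$ be a lisse Weil $\overline{\QQ}_\ell$-sheaf of rank $r$ on $X$, with $\ell \neq p$, which is \emph{algebraic}: its Frobenius eigenvalues at closed points lie in $\overline{\QQ}$. A place $v$ of $\overline{\QQ}$ above $p$ determines Newton polygons of $\calE$. By \cite[Theorems~8.2.1 and~8.2.2]{kedlaya2}, the locus $J_v(\calE)$ where the polygon differs from the generic one is closed of pure codimension $1$. Let $\deg_H J_v(\calE)$ be the degree of its closure in $\Xbar$, taken with the reduced structure.

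\begin{theorem} \label{T:etale}
Suppose that $\calE$ is tame along $Z$, and that the eigenvalues of its local monodromy are $N$-th roots of unity for some $N$ prime to $p$. Put $R := \binom{r}{\lfloor r/2 \rfloor}$ and consider the inequality
\begin{equation} \label{eq:etale bound}
\deg_H J_v(\calE) \geq \frac{p-1}{N(R-1)} - \frac{R(\chi+1)}{2}.
\end{equation}
\begin{enumerate}
\item[(a)]
If $\calE$ is geometrically irreducible, then \eqref{eq:etale bound} holds for every $v$ at which the generic Newton polygon has more than one slope.
\item[(b)]
If $\calE$ is geometrically semisimple with infinite geometric monodromy, then \eqref{eq:etale bound} holds for at least one $v$.
\end{enumerate}
\end{theorem}

For sheaves with rational Frobenius polynomials, the hypothesis on ramification can be removed. Let $N_r$ be the least common multiple of the integers $n$ with $[\QQ(\mu_n):\QQ] \leq r$.

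\begin{cor} \label{C:rational}
Suppose that $\calE$ is geometrically semisimple with infinite geometric monodromy, and that its Frobenius polynomials have coefficients in $\QQ$. Then \eqref{eq:etale bound} holds for all $v$ with $N = N_r$.
\end{cor}

This applies to the cohomology of any smooth proper family over $X$ with infinite monodromy. It shows, for instance, that a curve in a Newton stratum of a moduli space of abelian varieties either stays within one isogeny class or has $\chi + 1 \geq cp$, where $c>0$ depends only on the dimension of the abelian varieties (Corollary~\ref{C:abelian}).

\subsection{Prior results}

Upper bounds for jumping loci were obtained from congruences of $L$-functions by Tsuzuki \cite{tsuzuki}; see also \cite[\S 5.4]{kedlaya2}. When $X$ is proper, a convergent subobject is the same as an overconvergent one, so an irreducible object with constant Newton polygon is isoclinic. For isotriviality theorems over a proper base, see \cite{moret-bailly, koshikawa, tsuzuki}. That argument produces only one jumping point, and it does not apply to an open curve.

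Igusa \cite{igusa1} showed that the Hasse invariant of the Legendre family has simple zeros by observing that it satisfies the Picard--Fuchs equation. Vanishing orders of Hasse invariants have since been determined for Calabi--Yau families by Ogus \cite{ogus}, for Hilbert modular varieties by Andreatta--Goren \cite{andreatta-goren}, and for smooth zip period maps by Goldring--Reppen \cite{goldring-reppen}. These results start from a Hodge filtration supplied by geometry, and concern families which are suitably versal. For a general $F$-isocrystal no Hodge filtration is given. Even in a geometric family, the classical Hasse invariant may vanish identically, or may be a $p$-th power.

\subsection{Method}

After taking an exterior power, we may assume that the largest generic slope is simple. The corresponding quotient of rank $1$ exists only over the $p$-adically completed function field. We consider the lattices which map integrally to this quotient and whose reductions have no very negative horizontal quotients. The main point (Proposition~\ref{P:stable}) is that a maximal lattice of this kind is automatically preserved by the inverse of Frobenius. Its reduction therefore sees the jumping locus exactly. Cartier descent supplies a subsheaf which plays the role of the Hodge bundle, and a Wronskian estimate as in Igusa's proof bounds the multiplicities.

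The use of elementary modifications to improve a lattice goes back to Langton \cite{langton}; it is applied to $F$-isocrystals in \cite[Proposition~5.3.5]{kedlaya2}. The reduction in \S\ref{subsec:setup} is an algebraic form of Tsuzuki's passage to saturated isocrystals \cite{tsuzuki-minimal}.

We collect degree estimates in \S\ref{sec:connections} and construct lattices in \S\ref{sec:lattices}. Theorems~\ref{T:lower bound} and~\ref{T:Igusa} are proved in \S\ref{sec:Hasse}. Companions are used only in \S\ref{sec:applications}.

\subsection{What is not proved here}

The two central problems left open by \cite{kedlaya2} are the existence of companions on singular normal varieties and the geometric origin of local systems in dimension greater than $1$. This paper solves neither. Its subject is the narrower question of how large a jumping locus must be.

\section{Logarithmic connections in characteristic \texorpdfstring{$p$}{p}}
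\label{sec:connections}

We begin with two estimates. Closing a subsheaf under a connection lowers its slopes by a bounded amount, while Frobenius descent divides slopes by $p$.

\subsection{Horizontal spans}

\begin{notation}
Until the end of \S\ref{sec:Hasse}, let $k, \Xbar, Z, X, \eta, g, \chi$ be as in Theorem~\ref{T:lower bound}. Let $F$ be the absolute Frobenius of $\Xbar$. Let $T$ be the sheaf of vector fields vanishing on $Z$, so that $\deg T \geq -\chi$. A \emph{subbundle} is a saturated subsheaf. For a vector bundle $B$, let $\mumin(B)$ be the least slope of a nonzero quotient bundle.
\end{notation}

\begin{defn}
By a \emph{connection}, we mean a vector bundle $V$ on $\Xbar$ equipped with a connection $\nabla$ having logarithmic poles and nilpotent residues along $Z$. A subsheaf is \emph{horizontal} if it is stable under $\nabla_\partial$ for all local sections $\partial$ of $T$. The saturation of a horizontal subsheaf is horizontal. Horizontal subbundles and the quotients by them are again connections.

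Let $\muhor(V)$ be the least slope of a nonzero horizontal quotient bundle of $V$. For an exact sequence of connections $0 \to V' \to V \to V'' \to 0$, we have
\begin{equation} \label{eq:extension}
\muhor(V) \geq \min\{\muhor(V'), \muhor(V'')\}.
\end{equation}
To see this, filter a horizontal quotient bundle of $V$ by the saturation of the image of $V'$.
\end{defn}

\begin{defn}
Let $B$ be a coherent subsheaf of a connection $V$. Its \emph{span} $\langle B \rangle$ is the smallest horizontal subbundle of $V$ containing $B$. Put $B^{[0]} := B$, and let $B^{[j+1]}$ be the subsheaf generated by $B^{[j]}$ and its derivatives along local sections of $T$.
\end{defn}

The following is a form of the Pl\"ucker formula for Wronskians.

\begin{lemma} \label{L:span}
Suppose that $B \neq 0$, and put $\rho := \rank \langle B \rangle$.
\begin{enumerate}
\item[(a)]
The sheaf $B^{[\rho-1]}$ has rank $\rho$ and degree at least $\rho\, \mumin(B) - \binom{\rho}{2} \chi$.
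\item[(b)]
We have $\muhor(\langle B \rangle) \geq \mumin(B) - (\rho-1)\chi/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $G_j := B^{[j]}/B^{[j-1]}$, with $G_0 := B$. By the Leibniz rule, differentiation induces a linear surjection $T \otimes G_j \to G_{j+1}$. Hence $G_j$ is a quotient of $T^{\otimes j} \otimes B$, and
\[
\deg G_j \geq \rank(G_j) (\mumin(B) - j\chi).
\]
If $G_j$ is torsion, then the saturation of $B^{[j-1]}$ is horizontal. The ranks of $G_0, G_1, \dots$ are therefore positive until their sum reaches $\rho$. It follows that $B^{[\rho-1]}$ has rank $\rho$ and that $\sum_j j \rank(G_j) \leq \binom{\rho}{2}$. This proves (a).

For (b), let $Q$ be a nonzero horizontal quotient bundle of $\langle B \rangle$. The image $B'$ of $B$ in $Q$ has span $Q$ and satisfies $\mumin(B') \geq \mumin(B)$. Apply (a) to $B'$.
\end{proof}

\begin{cor} \label{C:compare slopes}
For a nonzero connection $V$, we have $\mumin(V) \geq \muhor(V) - (\rank V - 1)\chi/2$.
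\end{cor}
\begin{proof}
The maximal destabilizing subbundle $B$ of $V^\vee$ has $\mumin(B) = -\mumin(V)$. The dual of $\langle B \rangle$ is a horizontal quotient of $V$, so the slope of $\langle B \rangle$ is at most $-\muhor(V)$. Now apply Lemma~\ref{L:span}(b).
\end{proof}

\subsection{Frobenius descent}

For a vector bundle $W$ on $\Xbar$, we always equip $F^* W$ with its canonical connection, whose residues are zero.

\begin{lemma} \label{L:descent}
Let $V$ be a connection, let $W$ be a vector bundle, and let $\varphi\colon V \to F^* W$ be a nonzero horizontal morphism.
\begin{enumerate}
\item[(a)]
We have $\varphi(V) = F^* B$ for a unique subsheaf $B$ of $W$, and $\mumin(B) \geq \muhor(V)/p$.
\item[(b)]
If $W$ is itself a connection of rank at most $R$, then the span of $B$ in $W$ satisfies
\[
\muhor(\langle B \rangle) \geq \frac{\muhor(V)}{p} - \frac{(R-1)\chi}{2}.
\]
\end{enumerate}
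\end{lemma}
\begin{proof}
The image $I := \varphi(V)$ is a horizontal quotient bundle of $V$, so its residues are nilpotent. Let $t$ be a local parameter at a point of $Z$, and let $\theta$ be the action of $t\, d/dt$ on $F^* W$. Then $\theta^p = \theta$. The endomorphism of $I/tI$ induced by $\theta$ is thus nilpotent and equal to its own $p$-th power, so it is zero. Hence $I$ is stable under $d/dt$, and Cartier descent \cite[Theorem~5.1]{katz-nilpotent} gives $I = F^* B$. If $Q$ is a quotient bundle of $B$, then $F^* Q$ is a horizontal quotient bundle of $V$ whose slope is $p$ times that of $Q$. This proves (a), and (b) follows from Lemma~\ref{L:span}(b).
\end{proof}

\begin{notation} \label{N:lambda}
Given a positive integer $R$, put
\[
\lambda := \frac{p}{p-1} \cdot \frac{(R-1)\chi}{2}, \qquad \text{so that} \qquad \lambda = \frac{\lambda}{p} + \frac{(R-1)\chi}{2}.
\]
In Lemma~\ref{L:descent}(b), the inequality $\muhor(V) \geq -\lambda$ then implies $\muhor(\langle B \rangle) \geq -\lambda$.
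\end{notation}

\section{Isocrystals and their lattices}
\label{sec:lattices}

We next recall the description of docile isocrystals as algebraic connections in characteristic $0$, and find lattices in them whose reductions are not too negative.

\subsection{Docile isocrystals}
\label{subsec:isocrystals}

\begin{hypothesis}
Until the end of \S\ref{sec:Hasse}, let $K$ be a finite totally ramified extension of $\Frac W(k)$, equipped with an automorphism $\sigma$ extending the Witt vector Frobenius. Let $\frako$ be its ring of integers and $\varpi$ a uniformizer. Fix a smooth lift of $(\Xbar, Z)$ over $W(k)$, and let $(\frakX, \frakZ)$ be its base change to $\frako$. Let $\frako_\eta$ be the completed local ring of $\frakX$ at $\eta$, and let $\calK$ be its fraction field. Fix a lift of Frobenius near $\eta$, defined over $W(k)$, and write $\sigma$ also for the resulting endomorphism of $\calK$.
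\end{hypothesis}

\begin{defn}
A \emph{$\nabla$-module} is a vector bundle $\calM$ on $\frakX_K$ equipped with a connection having logarithmic poles and nilpotent residues along $\frakZ_K$. It has degree $0$ by the residue theorem. A \emph{lattice} in $\calM$ is an extension $\frakN$ of $\calM$ to a vector bundle on $\frakX$ which is stable under the logarithmic connection. Its reduction $\Nbar := \frakN/\varpi\frakN$ is a connection of degree $0$ on $\Xbar$.

Since $\frakX$ is regular of dimension $2$, reflexive sheaves on it are locally free. Hence $\frakN \mapsto \frakN_\eta := \frakN \otimes \frako_\eta$ is an isomorphism from the ordered set of lattices in $\calM$ to the ordered set of $\nabla$-stable $\frako_\eta$-lattices in $\calM_\calK$.
\end{defn}

\begin{defn}
Let $\frakN$ be a lattice in $\calM$. Pull back its formal completion along local logarithmic Frobenius lifts defined over $W(k)$. As $p>2$, the Taylor series comparing two such pullbacks converges and is congruent to the identity modulo $p$ (see \cite[\S 6]{kato}). The pullbacks therefore glue, and algebraize to a lattice $F^* \frakN$ in a $\nabla$-module $F^* \calM$ which is independent of $\frakN$. We have $(F^* \frakN)_\eta = \sigma^* \frakN_\eta$, and the reduction of $F^* \frakN$ is $F^* \Nbar$ with its canonical connection. The functor $F^*$ is an exact tensor functor on $\nabla$-modules admitting a lattice.

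A \emph{docile $F^f$-isocrystal} is a $\nabla$-module $\calE$ admitting a lattice, together with an isomorphism $\Phi\colon (F^f)^* \calE \to \calE$.
\end{defn}

\begin{remark} \label{R:dictionary}
An overconvergent $F^f$-isocrystal on $X$ over $K$ with unipotent local monodromy defines such an object, by \cite[Theorem~6.4.5]{kedlaya-semi1} and GAGA; compare \cite[Proposition~4.3.4]{kedlaya2}. A lattice exists because any $\frako_\eta$-lattice becomes $\nabla$-stable after enough pullbacks by $\sigma$. Conversely, a horizontal subbundle of $\calE$ defines an overconvergent subisocrystal.

If $k$ is finite, this covers isocrystals with coefficients in $\overline{\QQ}_p$, after a finite extension of $k$. Take for $K$ a sufficiently large finite Galois extension of $\QQ_p$, for $k$ its residue field, and for $f$ the order of $\sigma$.
\end{remark}

\begin{remark} \label{R:break}
We use two standard facts about slopes \cite{katz-slope}; see also \cite[\S 3.2--3.3]{kedlaya2}. First, $\NP_x$ lies on or above $\NP_\eta$, with the same endpoints. Second, a vertex $s$ of $\NP_\eta$ determines a horizontal, $\Phi$-stable subspace $\calE_{s,\calK}$ of $\calE_\calK$ carrying the $s$ smallest slopes.

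Suppose that $\calE_{s,\calK} = \calE'_\calK$ for a subbundle $\calE'$ of $\calE$. Then $\calE'$ is horizontal and $\Phi$-stable, so $\calE$ breaks at $s$. By the first fact, at every point the slopes of $\calE'$ are smaller than those of $\calE/\calE'$ and have constant sum. Hence $J_s$ is empty in this case.
\end{remark}

\subsection{Modifications of lattices}

\begin{defn}
Let $\frakN$ be a lattice and let $A$ be a horizontal subbundle of $\Nbar$. The kernel $\frakN[A]$ of $\frakN \to \Nbar/A$ is again a lattice. Its reduction fits into an exact sequence of connections
\begin{equation} \label{eq:modification}
0 \to \Nbar/A \to \overline{\frakN[A]} \to A \to 0,
\end{equation}
whose first map is induced by multiplication by $\varpi$. We have $F^*(\frakN[A]) = (F^* \frakN)[F^* A]$, as one checks at $\eta$.
\end{defn}

\begin{prop} \label{P:existence}
Let $\calM$ be a nonzero docile $F^f$-isocrystal of rank at most $R$, and define $\lambda$ as in Notation~\ref{N:lambda}. Then $\calM$ has a lattice $\frakN$ with $\muhor(\Nbar) \geq -\lambda$.
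\end{prop}
\begin{proof}
Let $\frakN'$ be a lattice in $F^* \calM$. Among the lattices $\frakN$ in $\calM$ with $\frakN' \subseteq F^* \frakN$, choose one minimizing the length of $(F^* \frakN)_\eta/\frakN'_\eta$. The induced map $\Nbar' \to F^* \Nbar$ is nonzero, since otherwise we could replace $\frakN$ with $\varpi \frakN$. Write its image as $F^* B$ using Lemma~\ref{L:descent}. Then $\frakN' \subseteq F^*(\frakN[\langle B \rangle])$, so minimality forces $\langle B \rangle = \Nbar$. By Lemma~\ref{L:descent}(b),
\[
\muhor(\Nbar) + \lambda \geq \frac{1}{p} \left( \muhor(\Nbar') + \lambda \right).
\]
The same argument applies to each Frobenius pullback of $\calM$.

Now fix a lattice $\frakN'$ in $\calM$, transport it to $(F^{nf})^* \calM$ using $\Phi$, and perform this step $nf$ times. We get a lattice $\frakN$ in $\calM$ with $\muhor(\Nbar) + \lambda \geq p^{-nf} (\muhor(\Nbar') + \lambda)$. Since $\muhor(\Nbar)$ lies in the discrete set $\frac{1}{R!} \ZZ$, it is at least $-\lambda$ once $n$ is large.
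\end{proof}

\section{Hasse divisors}
\label{sec:Hasse}

We now prove Theorem~\ref{T:Igusa} and deduce Theorem~\ref{T:lower bound}.

\subsection{Setup}
\label{subsec:setup}

\begin{hypothesis}
Throughout \S\ref{sec:Hasse}, let $\calE$ be a docile $F^f$-isocrystal of rank $r$ whose generic Newton polygon has a vertex at $s$, with $0<s<r$. Put $R := \binom{r}{s}$ and define $\lambda$ as in Notation~\ref{N:lambda}.
\end{hypothesis}

\begin{defn}
Put $\calM' := \wedge^{r-s} \calE$ and $L := \det(\calE_\calK/\calE_{s,\calK})$. Let $u\colon \calM'_\calK \to L$ be the projection; it is horizontal and commutes with $\Phi$. Fix an $\frako_\eta$-lattice $L^\circ$ in $L$. Multiply the Frobenius structure of $\calM'$ by a power of $\varpi$ so that it carries $(\sigma^f)^* L^\circ$ onto $L^\circ$. Then $L$ has slope $0$, and all slopes of $\ker(u)$ are negative.

For $i = 0,\dots,f-1$, let $\calM'_i, L_i, L_i^\circ, u_i$ be the $i$-th Frobenius pullbacks of $\calM', L, L^\circ, u$. Using $\Phi$, we regard these as indexed by $\ZZ/f\ZZ$, so that Frobenius pullback carries the data of index $i$ to the data of index $i+1$.

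Let $\calP_i$ be the subbundle of $\calM'_i$ whose rational sections on $\frakX_K$ are those killed by $u_i$. It is horizontal and $F^* \calP_i \subseteq \calP_{i+1}$. Going once around $\ZZ/f\ZZ$ shows that the ranks agree, so these inclusions are equalities. Put $\calM_i := \calM'_i/\calP_i$. Each $\calM_i$ is a nonzero docile $F^f$-isocrystal of rank at most $R$, we have $F^* \calM_i = \calM_{i+1}$, and \emph{$u_i$ is injective on the rational sections of $\calM_i$}.
\end{defn}

\begin{lemma} \label{L:setup}
\begin{enumerate}
\item[(a)]
A closed point $x \in X$ lies in $J_s$ if and only if all slopes of $\calM_0$ at $x$ are negative.
\item[(b)]
If $\calM_0$ has rank $1$, then $\calE$ breaks at $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
With our normalization, the largest slope of $\calM'$ at $x$ is $\NP_\eta(s) - \NP_x(s)$. The slopes of $\calP_0$ are negative at $\eta$, hence also at $x$. This proves (a).

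In (b), we have $\ker(u) = (\calP_0)_\calK$. A vector $e \in \calE_\calK$ lies in $\calE_{s,\calK}$ if and only if $e \wedge w \in \ker(u)$ for all $w \in \wedge^{r-s-1} \calE_\calK$. So $\calE_{s,\calK}$ is defined over the function field of $\frakX_K$, and Remark~\ref{R:break} applies.
\end{proof}

\subsection{Maximal lattices}

\begin{defn}
A lattice $\frakN$ in $\calM_i$ is \emph{admissible} if $u_i(\frakN_\eta) \subseteq L_i^\circ$ and $\muhor(\Nbar) \geq -\lambda$.
\end{defn}

\begin{lemma} \label{L:maximal exists}
The set of admissible lattices in $\calM_i$ has a maximal element.
\end{lemma}
\begin{proof}
The set is nonempty: multiply the lattice of Proposition~\ref{P:existence} by a large power of $\varpi$.

Fix a relative effective divisor $\frakD$ on $\frakX$ of degree greater than $2g-1+2\lambda$. If $\frakN$ is admissible, then $\mumin(\Nbar) \geq -2\lambda$ by Corollary~\ref{C:compare slopes}. The reduction of $\frakN(\frakD)$ is then globally generated with vanishing $H^1$. Hence $\frakN(\frakD)$ is globally generated, and $\frakN$ is determined by the $\frako$-submodule
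\[
H^0(\frakX, \frakN(\frakD)) \subseteq \{ w \in H^0(\frakX_K, \calM_i(\frakD))\colon u_i(w) \in L_i^\circ \}.
\]
Since $u_i$ is injective on rational sections, the right side is the unit ball of a norm on a finite-dimensional vector space over the complete field $K$. It is thus a finitely generated $\frako$-module, and so admissible lattices satisfy the ascending chain condition.
\end{proof}

\begin{notation}
For each $i \in \ZZ/f\ZZ$, fix a maximal admissible lattice $\frakN_i$ in $\calM_i$. We have $u_i(\frakN_{i,\eta}) = L_i^\circ$, as otherwise $\varpi^{-1} \frakN_i$ would be admissible. View the $k(X)$-line $L_i^\circ/\varpi L_i^\circ$ as a constant sheaf on $\Xbar$, and let
\[
\ubar_i\colon \Nbar_i \to L_i^\circ/\varpi L_i^\circ
\]
be the map induced by $u_i$. Its kernel $A_i$ is a horizontal subbundle of corank $1$.
\end{notation}

\begin{lemma} \label{L:kernel negative}
No nonzero horizontal subbundle $A$ of $A_i$ satisfies $\muhor(A) \geq -\lambda$.
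\end{lemma}
\begin{proof}
Given such an $A$, the lattice $\varpi^{-1} \frakN_i[A]$ strictly contains $\frakN_i$. It maps into $L_i^\circ$ because $A \subseteq A_i$. By \eqref{eq:modification} and \eqref{eq:extension} it is admissible, contrary to maximality.
\end{proof}

\begin{prop} \label{P:stable}
For each $i$, we have $\frakN_{i+1} \subseteq F^* \frakN_i$.
\end{prop}
\begin{proof}
Let $c$ be the least integer with $\varpi^c \frakN_{i+1} \subseteq F^* \frakN_i$, and suppose that $c>0$. Multiplication by $\varpi^c$ induces a nonzero horizontal map $\Nbar_{i+1} \to F^* \Nbar_i$. By Lemma~\ref{L:descent} and Notation~\ref{N:lambda}, its image is $F^* B$ for a nonzero subsheaf $B$ of $\Nbar_i$ with $\muhor(\langle B \rangle) \geq -\lambda$.

Since $c>0$, the map $u_{i+1} = \sigma^* u_i$ carries $\varpi^c \frakN_{i+1,\eta}$ into $\varpi L_{i+1}^\circ$. Hence $B \subseteq A_i$, and then $\langle B \rangle \subseteq A_i$ because $A_i$ is a horizontal subbundle. This contradicts Lemma~\ref{L:kernel negative}.
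\end{proof}

\begin{notation}
Let $\varphi_i\colon \Nbar_{i+1} \to F^* \Nbar_i$ be the reduction of the inclusion in Proposition~\ref{P:stable}. It is horizontal and satisfies
\begin{equation} \label{eq:compatibility}
(F^* \ubar_i) \circ \varphi_i = \ubar_{i+1}.
\end{equation}
Composing $nf$ of these maps, suitably pulled back, gives $\psi_n\colon \Nbar_0 \to (F^{nf})^* \Nbar_0$, which is the reduction of $\Phi^{-n}$. We call a closed point $x \in \Xbar$ \emph{nilpotent} if $\psi_n$ vanishes on the fiber at $x$ for some $n$.
\end{notation}

\begin{lemma} \label{L:nilpotent}
\begin{enumerate}
\item[(a)]
A closed point of $X$ is nilpotent if and only if it lies in $J_s$.
\item[(b)]
For large $n$, the map $\psi_n$ is zero on $A_0$.
\item[(c)]
If no point of $\Xbar$ is nilpotent, then $\calE$ breaks at $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a perfect residue field, an injective semilinear endomorphism of a lattice is nilpotent modulo $\varpi$ if and only if all of its slopes are positive. For (a), apply this to $\Phi^{-1}$ acting on the fiber of $\frakN_0$ at the Teichm\"uller lift of $x$ (for some Frobenius lift near $x$), and use Lemma~\ref{L:setup}(a). For (b), apply it to $\frakN_{0,\eta} \cap \ker(u_0)$, after extending scalars to make the residue field perfect. This shows that $\psi_n$ kills $A_0$ at $\eta$, and hence everywhere.

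For (c), consider the map $\Nbar_0/A_0 \to (F^f)^* (\Nbar_0/A_0)$ of line bundles induced by $\psi_1$. By (b), any zero of this map is a nilpotent point. So the map is an isomorphism, which forces $\deg(\Nbar_0/A_0) = 0$ and therefore $\deg A_0 = 0$. If $A_0 \neq 0$, a nonzero horizontal subbundle $A$ of $A_0$ of maximal slope satisfies $\muhor(A) \geq 0$, contradicting Lemma~\ref{L:kernel negative}. Thus $\calM_0$ has rank $1$, and Lemma~\ref{L:setup}(b) applies.
\end{proof}

\subsection{Construction of the divisors}

The subsheaf of $\Nbar_i$ obtained by descending the image of $\varphi_i$ need not span $\Nbar_i$. To run the Wronskian argument, we first pass to the part of $\Nbar_i$ which survives iteration.

\begin{lemma} \label{L:core}
There exist subsheaves $B_i \subseteq \Nbar_i$, with spans $V_i := \langle B_i \rangle$, having the following properties for all $i \in \ZZ/f\ZZ$.
\begin{enumerate}
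\item[(a)]
We have $\varphi_i(V_{i+1}) = F^* B_i$.
\item[(b)]
We have $\ubar_i(B_i) \neq 0$ and $\mumin(B_i) \geq -\lambda/p$.
\item[(c)]
For large $n$, the image of $\psi_n$ lies in $(F^{nf})^* V_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $V_i^{(0)} := \Nbar_i$. Using Lemma~\ref{L:descent}, define
\[
\varphi_i(V_{i+1}^{(n)}) = F^* B_i^{(n)}, \qquad V_i^{(n+1)} := \langle B_i^{(n)} \rangle.
\]
By induction on $n$, the subbundles $V_i^{(n)}$ decrease, and \eqref{eq:compatibility} gives $\ubar_i(B_i^{(n)}) \neq 0$. By the same induction, Lemma~\ref{L:descent} and Notation~\ref{N:lambda} give $\muhor(V_i^{(n)}) \geq -\lambda$ and $\mumin(B_i^{(n)}) \geq -\lambda/p$. A decreasing sequence of subbundles stabilizes, so we obtain (a) and (b) by taking $B_i := B_i^{(n)}$ for large $n$. Part (c) holds because $\varphi_i$ maps $V_{i+1}^{(n)}$ into $F^* V_i^{(n+1)}$.
\end{proof}

\begin{defn} \label{D:Hasse}
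Let $\omega_{i+1}$ be the line bundle $\ubar_i(B_i)$. By \eqref{eq:compatibility} and Lemma~\ref{L:core}(a), we have $\ubar_i(V_i) = F^* \omega_i$ for all $i$. The inclusion $B_i \subseteq V_i$ thus induces an inclusion
\[
\omega_{i+1} \subseteq F^* \omega_i \cong \omega_i^{\otimes p}.
\]
We call its zero divisor $D_i = \sum_x e_{i,x}\, x$ the \emph{$i$-th Hasse divisor}.

Identify $F^* \omega_0$ with $V_0/(V_0 \cap A_0)$. Then $\psi_1$ induces a map
\begin{equation} \label{eq:total Hasse}
F^* \omega_0 \to (F^f)^* F^* \omega_0 \qquad \text{with zero divisor} \qquad \sum_{i=0}^{f-1} p^{f-i} D_i.
\end{equation}
\end{defn}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{T:Igusa}]
Part (a) holds by Definition~\ref{D:Hasse}.

We claim that a closed point $x \in \Xbar$ is nilpotent if and only if it is a zero of \eqref{eq:total Hasse}. Since $V_0$ is a subbundle of $\Nbar_0$, a nilpotent point is a zero. Conversely, let $x$ be a zero, and follow the fiber of $\Nbar_0$ at $x$ under iteration of $\psi_1$. By Lemma~\ref{L:core}(c) it eventually lands in the fiber of a pullback of $V_0$. One step later it lands in the fiber of a pullback of $V_0 \cap A_0$. It is then eventually killed, by Lemma~\ref{L:nilpotent}(b). This proves the claim. Parts (b) and (c) now follow from Lemma~\ref{L:nilpotent}(a) and (c).

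For (d), fix $i$ and put $\rho := \rank V_i \leq R$. Since $\Nbar_i$ has degree $0$ and $\muhor(\Nbar_i) \geq -\lambda$, we have $\deg V_i \leq (R-\rho)\lambda$. By Lemmas~\ref{L:span}(a) and~\ref{L:core}(b), the subsheaf $B_i^{[\rho-1]}$ of $V_i$ has rank $\rho$ and
\[
\deg B_i^{[\rho-1]} \geq -\frac{\rho\lambda}{p} - \binom{\rho}{2}\chi \geq -\rho\lambda.
\]
So $V_i/B_i^{[\rho-1]}$ is a torsion sheaf of degree at most $R\lambda = \frac{p}{p-1} \binom{R}{2} \chi$.

The surjection $\ubar_i\colon V_i \to F^* \omega_i$ is horizontal for the quotient connection, and it maps $B_i$ onto $(F^* \omega_i)(-D_i)$. Differentiation along a section of $T$ lowers orders of vanishing by at most $1$ at points of $X$, and does not lower them at points of $Z$. Hence $\ubar_i$ maps $B_i^{[\rho-1]}$ into $(F^* \omega_i)(-D'_i)$, where
\[
D'_i := \sum_{x \in X} \max\{e_{i,x} - (R-1),\, 0\}\, x + \sum_{x \in Z} e_{i,x}\, x.
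\]
Thus $V_i/B_i^{[\rho-1]}$ surjects onto the restriction of $F^* \omega_i$ to $D'_i$. This gives $\deg D'_i \leq R\lambda$, which is (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower bound}]
Suppose that $\calE$ does not break at $s$. We may assume that $\binom{R}{2}\chi < p-1$, as otherwise the asserted lower bound is not positive. The left side of Theorem~\ref{T:Igusa}(d) is then an integer less than $\binom{R}{2}\chi + 1$. Together with Theorem~\ref{T:Igusa}(b), this gives
\[
\deg D_i \leq (R-1) \deg J_s + \binom{R}{2} \chi \qquad \text{for all } i.
\]
Put $h_i := \deg \omega_i$, so that $\deg D_i = p h_i - h_{i+1}$. By Theorem~\ref{T:Igusa}(c), the sum $\sum_i \deg D_i = (p-1) \sum_i h_i$ is positive. Choose $i$ with $h_i$ maximal. Then $h_i \geq 1$, and $\deg D_i \geq (p-1) h_i \geq p-1$. Comparing the two bounds on $\deg D_i$ proves the theorem.
\end{proof}

We also obtain a version of Igusa's theorem that the unit-root character of a modular curve ramifies at the supersingular points \cite{igusa2}. The line $L^\circ/\varpi L^\circ$, with its Frobenius structure, corresponds to an $\FF_{p^f}^\times$-valued character of the absolute Galois group of $\overline{k}(X)$.

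\begin{cor}
At every point of $J_s$, the restriction of this character to the inertia group has order at least $(p-1)/(R-1+R\lambda)$.
\end{cor}
\begin{proof}
Let $x \in J_s$. In a local basis of $F^* \omega_0$, the map \eqref{eq:total Hasse} is given by a function vanishing to order $pe$ at $x$, where $e := \sum_{i=0}^{f-1} p^{f-1-i} e_{i,x} > 0$. The character is the Kummer character attached to a $(p^f-1)$-st root of this function, up to inversion. Its order on inertia is therefore the denominator of $e/(p^f-1)$. By Theorem~\ref{T:Igusa}(d), each $e_{i,x}$ is at most $R-1+R\lambda$, so this positive fraction is at most $(R-1+R\lambda)/(p-1)$.
\end{proof}

\section{Jumping loci of \'etale coefficients}
\label{sec:applications}

We transfer Theorem~\ref{T:lower bound} to $\ell$-adic sheaves, and then test its hypotheses on examples.

\subsection{Tame sheaves}

\begin{hypothesis}
Throughout \S\ref{sec:applications}, the field $k$ is finite and we use the notation of Theorem~\ref{T:etale}. Jumping loci are compatible with finite extensions of $k$, so we make such extensions freely.
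\end{hypothesis}

\begin{lemma} \label{L:subquotient}
If $\calE_0$ is a subquotient of $\calE$, then $J_v(\calE_0) \subseteq J_v(\calE)$.
\end{lemma}
\begin{proof}
The sum of the squares of the slopes is additive in exact sequences. By strict convexity, it decreases strictly when a Newton polygon is replaced by a higher one with the same endpoints. So at a point of $J_v(\calE_0)$, this sum for $\calE$ is smaller than its generic value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:etale}]
We first prove (a) for a curve and a docile sheaf $\calE$. By the work of Lafforgue and Abe, $\calE$ has a crystalline companion at $v$, with the same Newton polygons. This companion is docile and is irreducible as an overconvergent isocrystal; see \cite[Definition~2.2.1, Lemma~2.3.2, Corollaries~2.5.3 and~2.5.4]{kedlaya2}. It therefore does not break at any vertex. By Remark~\ref{R:dictionary} and Theorem~\ref{T:lower bound},
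\begin{equation} \label{eq:docile case}
\deg J_v(\calE) \geq \frac{p-1}{R-1} - \frac{R\chi}{2}.
\end{equation}
Here and below, we use that the right side decreases as $R$ increases.

Next let $X$ be a curve and let $\calE$ be tame. If $Z$ is empty, then \eqref{eq:docile case} applies. Otherwise, remove at most one geometric point from $X$ to get a curve $X'$ with an even number of punctures. Form a divisor of degree $0$ by giving each puncture the coefficient $1$ or $-1$. Its class is divisible by $N$ over $\overline{k}$. After extending $k$, we thus obtain a geometrically connected cyclic \'etale cover $\pi\colon Y \to X'$ of degree $N$ which is totally ramified over each puncture. The sheaf $\pi^* \calE$ is docile, and the invariant $\chi$ of $Y$ is at most $N(\chi+1)$.

Since $\pi^* \calE$ is geometrically semisimple, after extending $k$ it has a geometrically irreducible subsheaf $\calE_0$. The sum of the translates of $\calE_0$ under the deck group descends to a subsheaf of $\calE|_{X'}$, so it is all of $\pi^* \calE$. These translates share one generic Newton polygon, which must therefore have more than one slope. Applying \eqref{eq:docile case} to $\calE_0$ and using Lemma~\ref{L:subquotient}, we find that
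\[
N \deg J_v(\calE) \geq \deg J_v(\calE_0) \geq \frac{p-1}{R-1} - \frac{RN(\chi+1)}{2}.
\]
This proves (a) for $d=1$.

For $d>1$, extend $k$ and choose a general complete intersection $\overline{C}$ of $d-1$ members of $|H|$. It is a smooth geometrically connected curve, transverse to $Z$ and not contained in the closure of $J_v(\calE)$. Put $C := \overline{C} \cap X$. By adjunction, the invariant $\chi$ of $C$ equals that of $X$. By the Lefschetz theorem for tame fundamental groups \cite[Theorem~1.1]{esnault-kindler}, $\calE|_C$ is geometrically irreducible. It has the same generic Newton polygon as $\calE$, and its jumping locus $C \cap J_v(\calE)$ has degree at most $\deg_H J_v(\calE)$. Thus (a) follows from the case of curves.

For (b), extend $k$ and choose a geometrically irreducible subquotient $\calE_0$ of $\calE$ with infinite geometric monodromy. After an algebraic constant twist, which does not change jumping loci, its determinant has finite order \cite[(1.3.4)]{deligne-weil2}. Suppose that $\calE_0$ has a single generic slope at every $v$. Then all of its slopes are zero, at all points and for all $v$. By Koshikawa's theorem (\cite[Theorem~1.4]{koshikawa}; see \cite[Theorem~8.2.7]{kedlaya2} for the \'etale form), $\calE_0$ then has finite monodromy, a contradiction. So (a) applies to $\calE_0$ for some $v$, and we conclude by Lemma~\ref{L:subquotient}.
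\end{proof}

\subsection{Rational sheaves and families of varieties}

\begin{proof}[Proof of Corollary~\ref{C:rational}]
We have $r \geq 2$, since sheaves of rank $1$ have finite geometric monodromy. If $p \leq r+1$, the right side of \eqref{eq:etale bound} is not positive. So assume that $p > r+1$; then $N_r$ is prime to $p$.

Pull back $\calE$ to any smooth curve mapping to $X$. Since the Frobenius polynomials are rational, so are the characteristic polynomials of all elements of the inertia groups \cite[Th\'eor\`eme~9.8]{deligne-constantes}. Their roots are roots of unity by the local monodromy theorem, hence $N_r$-th roots of unity. Wild inertia acts through a finite $p$-group, so it acts trivially. By \cite[Theorem~1.1]{kerz-schmidt}, $\calE$ is tame along $Z$. Restriction to curves transverse to $Z$ shows that the hypothesis of Theorem~\ref{T:etale} holds with $N = N_r$. As $J_v(\calE)$ does not depend on $v$, part (b) of that theorem gives the result.
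\end{proof}

For a smooth proper morphism $\pi\colon Y \to X$, each sheaf $R^j \pi_* \overline{\QQ}_\ell$ is geometrically semisimple and has rational Frobenius polynomials \cite{deligne-weil2}. Corollary~\ref{C:rational} therefore applies to it whenever its geometric monodromy is infinite. We record the case of an empty jumping locus.

\begin{cor} \label{C:abelian}
Let $\pi\colon Y \to X$ be smooth and proper. Suppose that $R^j \pi_* \overline{\QQ}_\ell$ has rank $r$ and constant Newton polygon, and that
\[
p - 1 > N_r \binom{R}{2} (\chi+1), \qquad R = \binom{r}{\lfloor r/2 \rfloor}.
\]
Then this sheaf has finite geometric monodromy. If moreover $\pi$ is an abelian scheme and $j=1$, then the geometric generic fiber of $\pi$ is isogenous to an abelian variety defined over $\overline{k}$.
\end{cor}
\begin{proof}
The inequality says that the right side of \eqref{eq:etale bound} is positive for $N = N_r$. So the first assertion follows from Corollary~\ref{C:rational}. The second follows from the first by \cite[Theorem~2.1]{oort}.
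\end{proof}

\subsection{Examples}

\begin{example} \label{E:modular}
Let $p>5$, and let $\calE$ be the first cohomology of the universal elliptic curve over $X = Y_1(5)$. Then $\calE$ is docile and irreducible, $\chi = 2$, and the Hodge bundle has degree $1$. There are exactly $p-1$ supersingular points, while Theorem~\ref{T:lower bound} predicts at least $p-3$.

Removing these points gives an irreducible docile object of rank $2$ with constant slopes $0,1$ on a curve with $\chi = p+1$. By Theorem~\ref{T:lower bound}, no such object exists when $\chi < p-1$.
\end{example}

\begin{example} \label{E:hypergeometric}
The bound \eqref{eq:etale bound} must depend on $N$. Let $\tau$ be the character of $\FF_p^\times$ which is the Teichm\"uller character at $v$, and extend its powers by zero to $\FF_p$. Consider the hypergeometric sheaf of rank $2$ on $\PP^1 \setminus \{0,1,\infty\}$ whose trace at $t \in \FF_p$ is
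\[
-\sum_{y \in \FF_p} \tau(1-y)\, \tau^{-1}(y(1-ty)).
\]
It is tame and geometrically irreducible, with $N = p-1$. Its slopes are nonnegative and sum to $1$. Modulo $v$, the trace is the coefficient of $y^{p-1}$ in $y^{p-2}(1-y)(1-ty)^{p-2}$, which is $2t-1$. Over an extension of $\FF_p$, the same calculation gives the norm of $2t-1$. So for every $p$, the jumping locus is the single point $t = 1/2$.
\end{example}

\begin{example} \label{E:Kloosterman}
Tameness cannot be dropped. The Kloosterman sheaf of rank $2$ on $\PP^1 \setminus \{0,\infty\}$, where $\chi = 0$, is geometrically irreducible and has slopes $0,1$ at every point \cite{dwork}. It is wildly ramified at $\infty$.
\end{example}

\end{document}
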